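\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{The Crawler and Random Priority:\\ A Short Proof of Their Equivalence\\ when Preferences Are Single-peaked}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The crawler of \cite{bade19} reallocates indivisible objects among agents with single-peaked preferences. \cite{th22} prove that (i) it can be run from either end of the line of objects, (ii) it does not depend on which order makes preferences single-peaked, and (iii) applied to uniformly random endowments, it yields the same lottery as the random priority rule. Their proof of the main result, (iii), builds a bijection out of envy graphs and requires a long case analysis. We replace it by a count. Over the endowment profiles that lead to any given allocation, on average one agent wants to cross each gap between adjacent objects. There are $n$ agents and $n-1$ gaps, so on average one agent owns his favorite object. That agent plays the part of the first agent in a priority order, and induction finishes the proof. The only lemma we need also yields (i) and (ii). No outside result is used.
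\end{abstract}

\section{Introduction}

In the housing market of \cite{ss74}, each of $n$ agents owns one of $n$ indivisible objects, and the objects are to be reallocated without money. When all strict preferences are admissible, efficiency, individual rationality, and strategy-proofness single out the Top Trading Cycles rule (TTC) \citep{ma94}. Suppose instead that the objects lie on a line, as houses do when ordered by size, and that preferences are single-peaked. Then other rules have the three properties. One of them is the ``crawler'' \citep{bade19}, which scans the line from the left and serves the first agent who does not wish to move to the right.

\cite{th22} establish three equivalences for this rule. Scanning from the right produces the same allocation (Theorem~\ref{thm:dual}). So does any other arrangement of the objects that keeps preferences single-peaked (Theorem~\ref{thm:order}). Finally, when endowments are drawn uniformly at random, the resulting lottery is the one obtained by letting the agents choose in a uniformly random order (Theorem~\ref{thm:random}). The last result is the counterpart of the theorem of \cite{knuth96} and \cite{as98} on TTC, and it takes by far the most work. Its proof assembles an envy graph for each endowment profile, converts the graph into a priority order by distinguishing several configurations, and then argues that the conversion is one-to-one. We know of no later proof.

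This paper proves Theorem~\ref{thm:random} in two short steps. First, the crawler can be carried out by two kinds of elementary moves, made in any order: two neighbors who each prefer the other's object swap, or an agent who holds his favorite object exits. Second, among the endowment profiles leading to a given allocation, swaps pair off those at which two agents want to cross a given gap with those at which nobody does. It follows that the number of these profiles obeys the same recursion as the number of priority orders leading to the allocation. Theorems~\ref{thm:dual} and~\ref{thm:order} are by-products of the first step.

The link between the crawler and swaps is known (\citealp{bmrs21}; \citealp{tamura22}; \citealp{ht24}). Our contribution is the second step. Section~\ref{sec:discussion} gives the attributions in detail.

Section~\ref{sec:model} sets up the model and states the first two equivalences. Section~\ref{sec:random} states the third, illustrates the count, and reviews related work. Section~\ref{sec:conclusion} concludes. The appendices contain the proofs; for Theorem~\ref{thm:random}, only Lemma~\ref{lem:runs} and Appendix~\ref{app:random} are needed.

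\section{Model}\label{sec:model}

A \textbf{market} consists of a set $N$ of $n$ agents, a set $O$ of $n$ objects, and a profile $P=(P_i)_{i\in N}$ of strict preferences over $O$. We write $X_i(O')$ for agent $i$'s favorite object in $O'\subseteq O$. An \textbf{allocation} $x=(x_i)_{i\in N}$ is a bijection from $N$ to $O$, and $\mathcal X$ is the set of allocations. An \textbf{endowment profile} is an allocation $\omega$ that describes who owns what at the outset.

Let $\prec$ be a linear order on $O$, pictured from left to right. The profile $P$ is \textbf{single-peaked} with respect to $\prec$ if each agent $i$ becomes worse off with every step away from $X_i(O)$, to the left or to the right. In particular,
\begin{equation}\label{eq:sp}
\text{if } a\prec b\prec c, \text{ then no agent prefers both $a$ and $c$ to $b$.}
\end{equation}
Throughout, $P$ is single-peaked with respect to $\prec$. This remains so when agents and objects are deleted. Once some objects have been deleted, the words ``favorite'', ``adjacent'', and ``next'' refer to the remaining objects.

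\subsection{The crawler}

\paragraph{Ascending crawler, $ACR$:} Initially each agent holds his endowment. Repeat the following step until nobody remains. Among the agents whose favorite object is their holding or lies to its left, select the leftmost one, $i$. (The holder of the rightmost object always qualifies.) Agent $i$ leaves with his favorite object $o$. Each agent who holds $o$, or an object between $o$ and $i$'s holding, moves to the next object on his right.\footnote{This includes $i$ himself only if he holds $o$, in which case he just leaves and nobody moves. By single-peakedness, $i$ is equivalently the first agent who prefers his holding to the next object on the right, or the last agent if there is none.} The resulting allocation is $ACR(P,\omega)$.

\subsection{The first equivalence result: The direction of the scan is irrelevant}

Interchanging left and right in this definition gives the \textbf{descending crawler}, $DCR$.

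\begin{theorem}[\citealp{th22}]\label{thm:dual}
For each single-peaked profile $P$ and each $\omega\in\mathcal X$, we have $ACR(P,\omega)=DCR(P,\omega)$.
\end{theorem}

From now on, $CR$ denotes the ascending crawler, and we call it the \textbf{crawler}.

\subsection{The second equivalence result: The order on the objects is irrelevant}

Several orders may make the same profile single-peaked. We write $CR^{\prec}$ to show which one is used.

\begin{theorem}[\citealp{th22}]\label{thm:order}
If $P$ is single-peaked with respect to both $\prec$ and $\prec'$, then $CR^{\prec}(P,\omega)=CR^{\prec'}(P,\omega)$ for each $\omega\in\mathcal X$.
\end{theorem}

\section{The third equivalence result: Random endowments and random priority}\label{sec:random}

Now suppose that nobody owns an object in advance. Let $\mathcal F$ be the set of orders $f=(f(1),\dots,f(n))$ on $N$. Under the \textbf{sequential priority rule} $SP^f$, the agents $f(1),\dots,f(n)$ take turns, each picking his favorite among the objects not yet picked. The \textbf{random priority rule} selects the lottery $RP(P)$, the distribution of $SP^f(P)$ when $f$ is uniform on $\mathcal F$. The \textbf{crawler from random endowments} selects the lottery $RCR(P)$, the distribution of $CR(P,\omega)$ when $\omega$ is uniform on $\mathcal X$.

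\begin{theorem}[\citealp{th22}]\label{thm:random}
For each single-peaked profile $P$, we have $RCR(P)=RP(P)$. Equivalently, since $|\mathcal X|=|\mathcal F|=n!$, for each allocation $x$,
\[
\bigl|\{\omega\in\mathcal X: CR(P,\omega)=x\}\bigr|=\bigl|\{f\in\mathcal F: SP^f(P)=x\}\bigr|.
\]
\end{theorem}

A priority order has exactly one first agent, and removing him leaves a priority order for a smaller market. An agent endowed with his favorite object can be removed from the crawler in the same way. An endowment profile may have no such agent, or several. We show, however, that the profiles leading to $x$ have exactly one on average.

\begin{example}
\textit{Illustrating the count.} Let $a\prec b\prec c$. Agents 1 and 2 rank the objects $a,b,c$, and agent 3 ranks them $c,b,a$. The crawler selects $x=(a,b,c)$ at three endowment profiles. For each of them, the table shows how many agents want to cross each gap, that is, own an object on one side of it and prefer the adjacent object on the other side.
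\begin{center}
\begin{tabular}{cccc}
\toprule
Owners of $a,b,c$ & Gap $a\,|\,b$ & Gap $b\,|\,c$ & Agents owning their favorite\\
\midrule
$1,2,3$ & 1 & 0 & 1 and 3\\
$1,3,2$ & 0 & 2 & 1\\
$3,1,2$ & 2 & 1 & none\\
\bottomrule
\end{tabular}
\end{center}
In each gap column, a swap turns the row with a 2 into the row with a 0. The last column lists agent 1 twice and agent 3 once. Correspondingly, of the three priority orders leading to $x$, two begin with agent 1 and one with agent 3.
\end{example}

\subsection{Discussion}\label{sec:discussion}

Lemma~\ref{lem:runs} repackages known ideas. \cite{bmrs21} show that the crawler's allocation can be reached by improving swaps. \cite{ht24} identify the crawler and its dual with a mechanism in which agents look only at adjacent objects; see also \cite{liu18} for restricted trading on this domain. \cite{tamura22} characterizes the crawler by individual rationality, invariance under swaps of adjacent endowments, and separability. Properties (S) and (E) in Appendix~\ref{app:dual} are of this kind, and \cite{th22} already use such properties for Theorems~\ref{thm:dual} and~\ref{thm:order}, though they do not base Theorem~\ref{thm:random} on swap invariance. Our proof of the lemma is the standard commutation argument, familiar from rewriting systems \citep{newman42} and from the fact that TTC may clear its cycles in any order.

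For variants of TTC, \cite{ps11} and \cite{carroll14} prove equivalences with random priority by inductive counting, without writing down a full bijection. We follow that general plan. The count over gaps, which supplies the recursion for the crawler, is to our knowledge new. The general equivalence theorems of \cite{bade20} and \cite{basteck25} concern rules defined for all strict preferences, whereas the crawler is defined only for single-peaked ones. Indeed, \cite{th22} show that the former theorem does not cover it.

\section{Conclusion}\label{sec:conclusion}

All three equivalences rest on the freedom to make swaps and exits in any order. The third needs one more observation: a line of $n$ objects has $n-1$ gaps. The proof also gives a refinement. Conditional on the final allocation, the probability that an agent was endowed with his favorite object under $RCR$ equals the probability that he chose first under $RP$.

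\appendix

\section{Proof of Theorem \ref{thm:dual}}\label{app:dual}

Suppose that each remaining agent holds one remaining object. A \textbf{move} is one of the following.
\begin{itemize}
\item \textbf{Swap:} two agents who hold adjacent objects, and who each prefer the other's object to their own, exchange them.
\item \textbf{Exit:} an agent who holds his favorite object leaves with it.
\end{itemize}
A \textbf{run from $\omega$} is a finite sequence of moves that starts at $\omega$ and ends with no agent remaining. It yields an allocation, in which each agent gets the object he left with.

\begin{lemma}\label{lem:runs}
There is a run from $\omega$, and every run from $\omega$ yields $ACR(P,\omega)$.
\end{lemma}

\begin{proof}
\textit{The ascending crawler is a run.} Consider a step in which agent $i$ is selected. Each agent to the left of $i$ has his favorite on his right, and so prefers the next object on the right to his own. Hence $i$ can swap with his successive left neighbors until he holds his favorite, and then exit. Each agent he passes moves one place to the right, just as the step prescribes.

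\textit{All runs agree.} Two distinct moves that are available at the same time have no agent in common: an agent who can exit wants no swap, and by \eqref{eq:sp} nobody wants to swap with both neighbors. Each of the two moves stays available when the other is made, because its agents keep their holdings, and deleting some other object leaves adjacent objects adjacent and a favorite object favorite. So the two moves can be made in either order, with the same effect.

Let $\rho$ and $\rho'$ be runs from $\omega$. We use induction on the length of $\rho$; at length zero the market is empty. Let $\mu$ be the first move of $\rho$. Along $\rho'$, the move $\mu$ stays available until it is made, and meanwhile its agents take part in no other move. Since they eventually leave, $\mu$ occurs in $\rho'$. Interchange it with the preceding move repeatedly until it comes first. This gives a run that yields the same allocation as $\rho'$ and begins with $\mu$, as $\rho$ does. Now apply the induction hypothesis to the situation after $\mu$.
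\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The definition of a move does not distinguish left from right. So Lemma~\ref{lem:runs} also holds for $DCR$, and any run from $\omega$ yields both $ACR(P,\omega)$ and $DCR(P,\omega)$.
\end{proof}

Any available move, followed by a run from the resulting situation, is a run. Lemma~\ref{lem:runs} therefore gives two properties of the crawler.
\begin{itemize}
\item[(S)] If a swap turns $\omega$ into $\omega'$, then $CR(P,\omega)=CR(P,\omega')$.
\item[(E)] If $\omega_i=X_i(O)$, then $CR(P,\omega)$ gives $\omega_i$ to agent $i$. To the others it gives what the crawler selects at $\omega_{-i}$ in the market without $i$ and $X_i(O)$.
\end{itemize}

\section{Proof of Theorem \ref{thm:order}}

\begin{proof}
By Lemma~\ref{lem:runs}, it suffices to show that $\prec$ and $\prec'$ allow the same moves. Exits do not involve the order. For swaps, let $i$ hold $o$ and $j$ hold $o'$, with $o'\mathrel{P_i}o$ and $o\mathrel{P_j}o'$. We claim that
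\[
o \text{ and } o' \text{ are adjacent under } \prec
\iff
\text{no remaining } z \text{ satisfies both } z\mathrel{P_i}o \text{ and } z\mathrel{P_j}o'.
\]
The right-hand side does not mention the order, so the claim, applied to $\prec$ and to $\prec'$, proves the theorem.

By symmetry assume $o\prec o'$. Suppose some remaining $z$ has $o\prec z\prec o'$. By \eqref{eq:sp}, $z$ is not the worst of the three for either agent. So the worst is $o$ for $i$ and $o'$ for $j$, and $z$ satisfies both relations. Suppose instead that $o$ and $o'$ are adjacent. Then each remaining $z$ is weakly to the left of $o$ or weakly to the right of $o'$. Strictness and \eqref{eq:sp} rule out $z\mathrel{P_i}o$ in the first case and $z\mathrel{P_j}o'$ in the second.
\end{proof}

\section{Proof of Theorem \ref{thm:random}}\label{app:random}

\begin{proof}
Fix $x\in\mathcal X$, and let
\[
W=\{\omega\in\mathcal X: CR(P,\omega)=x\},\qquad F=\{f\in\mathcal F: SP^f(P)=x\}.
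\]
We prove $|W|=|F|$ for all markets by induction on $n$. The case $n=1$ is trivial, so let $n\ge2$.

\medskip\noindent\textbf{Step 1: On average over $W$, one agent owns his favorite object.}
A \textit{gap} is a pair of adjacent objects. An agent \textit{wants to cross} a gap if he owns one of its two objects and prefers the other. An agent who owns his favorite object wants to cross no gap. By single-peakedness, every other agent wants to cross exactly one, on the side of his favorite.

Fix a gap, and let $d(\omega)\in\{0,1,2\}$ be the number of agents who want to cross it at $\omega$. Exchanging the owners of its two objects is a bijection from the profiles with $d=2$ to the profiles with $d=0$. At a profile with $d=2$ this exchange is a swap, so by (S) it does not change the crawler's allocation. Hence $W$ contains as many profiles with $d=2$ as with $d=0$, and
\[
\sum_{\omega\in W}d(\omega)=|W|.
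\]
Sum this over the $n-1$ gaps. Of the $n|W|$ pairs $(\omega,i)\in W\times N$, exactly $(n-1)|W|$ thus have $\omega_i\ne X_i(O)$. Counting the other pairs gives
\begin{equation}\label{eq:W}
|W|=\sum_{i\in N}\bigl|\{\omega\in W:\omega_i=X_i(O)\}\bigr|.
\end{equation}

\medskip\noindent\textbf{Step 2: Induction.}
Sorting priority orders by their first agent gives
\begin{equation}\label{eq:F}
|F|=\sum_{i\in N}\bigl|\{f\in F: f(1)=i\}\bigr|.
\end{equation}
We compare the terms for agent $i$ in \eqref{eq:W} and \eqref{eq:F}. If $x_i\ne X_i(O)$, both are zero, by (E) and the definition of $SP^f$. If $x_i=X_i(O)$, consider the market without $i$ and $X_i(O)$, which is again single-peaked. By (E), the term in \eqref{eq:W} is the number of endowment profiles of that market at which the crawler selects $x_{-i}$. The term in \eqref{eq:F} is the number of orders on $N\setminus\{i\}$ whose sequential priority rule selects $x_{-i}$ in that market. These numbers are equal by the induction hypothesis. Therefore $|W|=|F|$.
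\end{proof}

\end{document}
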